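\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\ch}{\mathbf 1}
\newcommand{\bini}{b^{\mathrm{ini}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\av}[1]{\big[\!\big[#1\big]\!\big]}
\newcommand{\LV}{L^p(0,T;V)}
\newcommand{\LVd}{L^{p'}(0,T;V')}
\newcommand{\Cw}{C([0,T];L^1(\Om)\mbox{\rm-w})}

\title[Degenerate parabolic equations without the structure condition]{Stability and existence for doubly degenerate parabolic equations without the structure condition}
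\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t b-\dive a(x,t,z,\nabla z)+g(x,t,z)=f$, where $b$ and $z$ are linked by a maximal monotone graph and $a$ is a Leray--Lions flux, measurable in $(x,t)$. Since the work of Alt and Luckhaus, the variational theory has required $a$ and $g$ to be independent of $z$ on the plateaux of the graph. We remove this structure condition. If $a$ has a one-sided Osgood modulus on the plateaux, a weak solution exists for every $p>1$ and every bounded continuous reaction $g$. If moreover $g$ is nondecreasing on the plateaux, then $b$ is stable, uniformly in time, under perturbation of all the data, although weak limits of $z$ need not be solutions. For stability, the Osgood condition is optimal. For time-independent fluxes and initial data without a mushy region, existence requires no modulus at all. Systems behave differently: we construct two heat equations and a Poisson equation, coupled by a bounded Lipschitz nonlinearity, that have no solution on any time interval.
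\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Om\subset\RR^d$ be bounded and open, and let $Q=\Om\times(0,T)$. This article concerns the problem
\begin{equation}\left\{
\begin{aligned}
&\partial_t b-\dive a(x,t,z,\nabla z)+g(x,t,z)=f,\qquad b\in\cT(x,z)&\quad&\mbox{in }Q,\\
&b(\cdot,0)=\bini&&\mbox{in }\Om,\\
&z=0&&\mbox{on }\partial\Om\times(0,T),
\end{aligned}\right.\tag{P}\label{P}
\end{equation}
where $\cT(x,\cdot)$ is a maximal monotone graph on $\RR$ and $a$ is a Leray--Lions flux. Writing $b=\beta(u)$ and $z=\zeta(u)$, with $\beta$ and $\zeta$ nondecreasing, gives the doubly degenerate form used by J.~Droniou, R.~Eymard and K.S.~Talbot \cite{det}. We ask whether \eqref{P} has a weak solution, and whether limits of solutions to perturbed problems solve \eqref{P}.

The graph may have jumps, as in the Stefan problem, and plateaux, as in the Richards equation. In the latter, $z$ is a pressure and $b$ a water content, which is constant in the saturated zone. On a plateau the equation is elliptic, and nothing controls the oscillations of $z$ in time. The usual remedy, due to H.W.~Alt and S.~Luckhaus \cite{al}, is the \emph{structure condition}
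\begin{equation}\tag{S}\label{S}
\mbox{$a(x,t,\cdot,\xi)$ and $g(x,t,\cdot)$ are constant on every plateau of $\cT(x,\cdot)$.}
\end{equation}
Under \eqref{S} the coefficients do not see the oscillations. In \cite{det} the condition is built into the model: the flux depends on $u$ only through $\nu(u)$ and $\nabla\zeta(u)$, where $\nu'=\beta'\zeta'$, and $\nu(u)$ is shown to be stable in $C([0,T];L^2(\Om))$. Condition \eqref{S} excludes any permeability, viscosity or sink term that varies with the pressure in the saturated zone.

Attempts to remove \eqref{S} go back to P.~B\'enilan and P.~Wittbold. They constructed mild solutions for fluxes $a(z,\nabla z)$ \cite{bw96}, and obtained weak solutions without \eqref{S} for a one-dimensional model \cite{bw99}. K.~Ammar and Wittbold \cite{aw03} proved existence for fluxes $a(z,\nabla z)$ in any dimension, by a monotone approximation based on the comparison principle of J.~Carrillo and Wittbold \cite{cw}. K.~Sbihi and Wittbold \cite{sw} extended this to arbitrary graphs. For heterogeneous fluxes, the existence theorem of D.~Blanchard and A.~Porretta \cite{bp} assumes that there are no plateaux.

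Less is known about stability. B.~Andreianov, M.~Bendahmane, K.H.~Karlsen and S.~Ouaro \cite{abko} prove continuous dependence on the nonlinearities under a structure condition. They remark that it seems essential for such results, and that the convergence of numerical methods without it is open. Andreianov and Wittbold \cite{aw12} treat the flux $\nabla z-F(z)$ with $F$ Lipschitz continuous, for perturbations of the source and initial datum and for monotone discretisations. All these ways around \eqref{S} rest on an $L^1$ contraction principle for the evolution problem. To our knowledge, none applies to a flux that is merely measurable in time or to general perturbations of $\cT$ and $a$.

We prove the following, for all $1<p<\infty$ and for coefficients that are only measurable in $(x,t)$.
\begin{enumerate}[(1)]
\item \emph{Stability} (Theorem \ref{th:stab}). Condition \eqref{S} can be replaced by a one-sided Osgood modulus for $a$ and monotonicity of $g$. Both are required only on the plateaux and only for the limit problem. The theorem also covers the implicit Euler scheme, and it extends the uniform convergence of \cite{det} (Corollary \ref{cor:det}).
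\item \emph{Existence} (Theorem \ref{th:exist}). With the same modulus, \eqref{P} has a solution without any monotonicity of $g$. If $a$ and $f$ do not depend on time and there is no initial mushy region, no modulus is needed.
\item \emph{Optimality} (Theorem \ref{th:sharp}). Stability fails for every concave modulus that is not of Osgood type.
\item \emph{Systems} (Theorem \ref{th:system}). The existence theorem of \cite{al} covers systems. For these, \eqref{S} cannot be removed, even when the principal part is the Laplacian and the nonlinearity is smooth.
\end{enumerate}

The weak limit of the approximate solutions $z_n$ is in general not a solution (Remark \ref{rem:weak}), so we do not try to identify it. We keep only the limit $b$ of $b_n$, and \emph{construct} $z$ by solving, at each time, a penalised elliptic problem with right-hand side $f-\partial_tb$. It remains to prove that $b\in\cT(x,z)$. To this end we show that $\langle\partial_tb_n,F(z_n-y)\rangle$ passes to the limit for bounded nondecreasing $F$ and time-independent $y$. The Young measure of $(z_n,\nabla z_n)$ is therefore a measure-valued entropy solution of an elliptic equation at almost every time, and it can be compared with $z$. Only elliptic objects are compared. For this reason no regularity in time, and no uniqueness for \eqref{P}, is needed.

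Several ingredients are borrowed. The chain rule comes from \cite{al}, and its use with $F(z-y)$ from F.~Otto \cite{otto}. The comparison of a measure-valued solution with a genuine one follows R.J.~DiPerna \cite{dip}. Osgood conditions appear in the elliptic uniqueness theory of Carrillo and M.~Chipot \cite{cc}, and our functions $F_\eps$ are those of T.~Yamada and S.~Watanabe \cite{yw}. Uniform-in-time convergence is deduced from convergence of the energy, as in \cite{det}, by means of A.~Visintin's strict convexity argument \cite{vis}. Adding a strictly increasing absorption in the existence proof is an idea of \cite{aw03}.

One case remains open: we do not know whether a solution always exists when the Osgood condition fails and Theorem \ref{th:exist}(b) does not apply. We also restrict ourselves to data of finite energy, whereas \cite{aw03,bp,sw} allow integrable data, and we do not discretise in space.

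Section \ref{sec:hyp} contains the hypotheses and the statements. Section \ref{sec:prelim} gives the chain rule, the estimates and the key lemma on weak limits. Stability is proved in Section \ref{sec:stab} and existence in Section \ref{sec:exist}. The two counterexamples occupy Section \ref{sec:counter}. Appendix \ref{app} recalls two standard tools.

\section{Hypotheses and main results}\label{sec:hyp}

Fix $p\in(1,\infty)$ and set $V=W^{1,p}_0(\Om)$. The pairing of $V'$ with $V$ is $\langle\cdot,\cdot\rangle$. Fix constants $\underline a,\overline a>0$, a nonnegative $\kappa\in L^{p'}(Q)$ and a convex function $\overline\Phi:\RR\to[0,\infty)$. We assume that
\begin{subequations}\label{hyp}
\begin{equation}\label{hyp:T}
\begin{gathered}
\cT(x,\cdot)=\partial\Phi(x,\cdot),\mbox{ with $\Phi(x,s)$ measurable in $x$ and convex in $s$,}\\
0=\Phi(x,0)\le\Phi(x,s)\le\overline\Phi(s).
\end{gathered}
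\end{equation}
This allows every maximal monotone graph with domain $\RR$ that contains $(0,0)$. The conjugate of $\Phi$ is $B(x,r)=\sup_s(rs-\Phi(x,s))$. The functions $a:Q\times\RR\times\RR^d\to\RR^d$ and $g:Q\times\RR\to\RR$ are Carath\'eodory. We usually omit the arguments $x$ and $t$. For a.e.\ $(x,t)$ and all $s,\xi,\xi'$,
\begin{equation}\label{hyp:a}
\begin{gathered}
a(s,\xi)\cdot\xi\ge\underline a|\xi|^p-\kappa^{p'},\qquad
|a(s,\xi)|\le\kappa+\overline a|\xi|^{p-1},\qquad |g(s)|\le\kappa,\\
(a(s,\xi)-a(s,\xi'))\cdot(\xi-\xi')\ge0.
\end{gathered}
\end{equation}
Finally,
\begin{equation}\label{hyp:data}
f\in\LVd,\qquad \bini\in L^1(\Om),\qquad B(\bini)\in L^1(\Om).
\end{equation}
\end{subequations}

A \emph{plateau} of $\cT(x,\cdot)$ is an interval $\{s:r\in\cT(x,s)\}$, possibly reduced to a point. A \emph{jump} is an interval $\cT(x,s)$ of positive length. We say that $a$ satisfies the \emph{Osgood condition on plateaux} if, for a.e.\ $(x,t)$, all $\xi,\xi'$ and all $s,s'$ in a common plateau,
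\begin{subequations}\label{O}
\begin{equation}\label{O:mod}
(a(s,\xi)-a(s',\xi'))\cdot(\xi-\xi')\ge-\omega(|s-s'|)\big(\kappa^{p'}+|\xi|^p+|\xi'|^p\big),
\end{equation}
where $\omega:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing, positive on $(0,\infty)$, and
\begin{equation}\label{O:int}
\int_0^1\frac{\mathrm d\tau}{\omega(\tau)}=\infty.
\end{equation}
\end{subequations}

\begin{remark}
Condition \eqref{O} follows from \eqref{S}. By monotonicity and Young's inequality it also holds, with $\omega(\tau)=C\tau$, if on the plateaux
\[
|a(s,\xi)-a(s',\xi)|\le C|s-s'|^\gamma(\kappa+|\xi|^{p-1})
\]
with $\gamma=1$. If $p=2$ and $a$ is strongly monotone in $\xi$, then $\gamma=1/2$ suffices.
\end{remark}

\begin{definition}
A \emph{solution} to \eqref{P} is a pair $z\in\LV$, $b\in\Cw$ such that $b(0)=\bini$, $b\in\cT(x,z)$ a.e.\ in $Q$, and the equation holds in $\mathcal D'(Q)$.

Let $h=T/m$ with $m\in\mathbb N$, and suppose that $a$, $g$ and $f$ are constant in time on each interval $((j-1)h,jh]$. A \emph{discrete solution with step $h$} is a pair $(z,b)$, constant on these intervals with values in $V\times L^1(\Om)$, such that $b\in\cT(x,z)$ a.e.\ and the equation holds with $\partial_tb$ replaced by $(b(t)-b(t-h))/h$. Here $b(t)=\bini$ for $t\le0$.
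\end{definition}

The suffix ``w'' refers to the weak topology. We say that data $(\Phi_n,a_n,g_n,f_n,\bini_n)$ \emph{converge} to $(\Phi,a,g,f,\bini)$ if all of them satisfy \eqref{hyp} with the same $\underline a,\overline a,\kappa,\overline\Phi$, and
\begin{equation}\label{conv}\left\{
\begin{aligned}
&\mbox{for a.e.\ $(x,t)$, $\Phi_n\to\Phi$, $a_n\to a$ and $g_n\to g$ locally uniformly in $(s,\xi)$;}\\
&f_n\to f\mbox{ in }\LVd;\\
&\bini_n\weakto\bini\mbox{ weakly in }L^1(\Om)\mbox{ and }\textstyle\int_\Om B_n(\bini_n)\to\int_\Om B(\bini).
\end{aligned}\right.
\end{equation}

\begin{theorem}[Stability]\label{th:stab}
Let the data converge in this sense. Let $(z_n,b_n)$ be solutions for the $n$-th data, or discrete solutions with steps $h_n\to0$. There is $b\in\Cw$ such that the following hold along a subsequence.
\begin{enumerate}[(i)]
\item Uniformly for $t\in[0,T]$, $b_n(t)\weakto b(t)$ weakly in $L^1(\Om)$ and $\int_\Om B_n(b_n(t))\to\int_\Om B(b(t))$.
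\item Let $N_n:\RR\to\RR$ be uniformly Lipschitz continuous and converge pointwise to a function $N$ that is constant on each jump of $\cT(x,\cdot)$, for a.e.\ $x$. Then $N(b)\in C([0,T];L^1(\Om))$, and $N_n(b_n(t))\to N(b(t))$ in $L^1(\Om)$ uniformly in $t$. If $\overline\Phi(s)\le C(1+s^2)$, the same is true in $L^2(\Om)$.
\item If the limit flux $a$ satisfies \eqref{O} and $g$ is nondecreasing on each plateau, then there is $z$ such that $(z,b)$ is a solution to \eqref{P}. If $g$ is strictly increasing on each plateau, then moreover $z_n\to z$ in measure.
\item If $z_n$ converges in measure to some $z$, then $(z,b)$ is a solution to \eqref{P}, without the assumptions of (iii).
\end{enumerate}
\end{theorem}

When $\cT$ has no jumps, (ii) applies to $N_n=N=\mathrm{Id}$.

\begin{remark}\label{rem:weak}
In (iii), $z$ cannot always be taken to be the weak limit of $z_n$. Let $\Om=(-1,1)$, $\cT(s)=\min(s,0)$, $a=\xi+4x\min(|s|,1)^{1/2}$ and $f=g=\bini=0$. Then \eqref{O} holds. The flux vanishes for $z=0$ and for $z=w:=(1-x^2)^2$. Hence $(\ch_{\{\sin nt>0\}}w,0)$ is a solution for every $n$, but its weak limit $(w/2,0)$ is not.
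\end{remark}

The next statement extends the uniform convergence in \cite[Theorem 2.3]{det} to fluxes that depend on $\zeta(u)$. It also dispenses with the additional hypotheses on $\beta$ made there when $p<2$.

\begin{corollary}\label{cor:det}
Let $\beta_n,\zeta_n$ be nondecreasing, uniformly Lipschitz continuous and zero at $0$, with $|\zeta_n(s)|\ge M_1|s|-M_2$ for fixed $M_1,M_2>0$. Set $\nu_n(s)=\int_0^s\beta_n'\zeta_n'$, and assume that $(\beta_n,\zeta_n,\nu_n)\to(\beta,\zeta,\nu)$ pointwise, with $\nu'=\beta'\zeta'$. Let $u_n^{\rm ini}\to u^{\rm ini}$ in $L^2(\Om)$, and let $a_n,g_n,f_n$ and their limits be as in Theorem \ref{th:stab}(iii), for the graph $\cT=\{(\zeta(s),\beta(s)):s\in\RR\}$. If $u_n$ solves
\[
\partial_t\beta_n(u_n)-\dive a_n(x,t,\zeta_n(u_n),\nabla\zeta_n(u_n))+g_n(x,t,\zeta_n(u_n))=f_n,\qquad \beta_n(u_n)(0)=\beta_n(u^{\rm ini}_n),
\]
then, along a subsequence, $\nu_n(u_n)\to\nu(u)$ in $C([0,T];L^2(\Om))$ for some solution $u$ of the limit problem.
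\end{corollary}

\begin{proof}
We have $\Phi_n(\zeta_n(s))=\int_0^s\beta_n\zeta_n'$ and $B_n(\beta_n(s))=\int_0^s\zeta_n\beta_n'$. Both are bounded by $Cs^2$, and both converge locally uniformly because $\beta_n'$ and $\zeta_n'$ converge weakly-$*$. This gives $\Phi_n(s)\le C(1+s^2)$ and \eqref{conv}. Since $|\nu_n(s)-\nu_n(s')|\le C|\beta_n(s)-\beta_n(s')|$, we can write $\nu_n=N_n\circ\beta_n$ with $N_n$ uniformly Lipschitz continuous on $\RR$. A subsequence converges to some $N$ with $\nu=N\circ\beta$. This $N$ is constant on the jumps, since $\nu$ is constant wherever $\zeta$ is. Apply Theorem \ref{th:stab} and choose a measurable $u$ with $\beta(u)+\zeta(u)=b+z$. As $b\in\cT(z)$, we have $\beta(u)=b$ and $\zeta(u)=z$.
\end{proof}

\begin{theorem}[Existence]\label{th:exist}
Assume \eqref{hyp} and one of the following:
\begin{enumerate}[(a)]
\item $a$ satisfies \eqref{O};
\item $a$ and $f$ do not depend on $t$ and, for a.e.\ $x$, $\bini(x)$ is not an interior point of a jump of $\cT(x,\cdot)$.
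\end{enumerate}
Then \eqref{P} has a solution.
\end{theorem}

In both cases $g$ is subject only to \eqref{hyp:a}. In (b), it may therefore include a time-dependent source in $L^{p'}(Q)$. The condition on $\bini$ is void when $\cT$ is single-valued, as in \cite{al}.

\begin{theorem}[Optimality of the Osgood condition]\label{th:sharp}
Let $d\ge2$, $p=2$, $\Om=\{|x|<3\}$, $\Phi(s)=|s|$ and $g=0$. Let $\omega$ be continuous, concave and nondecreasing, with $\omega(0)=0$ and $\int_0^1\mathrm d\tau/\omega(\tau)<\infty$. There are a flux $a=\xi+c(x,s)$ satisfying \eqref{hyp:a} and \eqref{O:mod}, a datum $\bini$, sources $f_n\to f$ in $L^2(0,T;H^{-1}(\Om))$ and corresponding solutions $(z_n,b_n)$ with the following property: $b_n$ converges in $L^\infty(Q)$ to a function $b$, and there is no $z$ such that $(z,b)$ solves \eqref{P}.
\end{theorem}

\begin{theorem}[Non-existence for systems]\label{th:system}
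Let $\Om$ be connected. There is a bounded function $G=(G_1,G_2,G_3)\in C^\infty(\Om\times\RR\times\RR^3;\RR^3)$, Lipschitz continuous in its last argument uniformly in $(x,t)$, such that
\begin{equation}\label{system}
\partial_tu_i-\Delta u_i=G_i(x,t,u),\quad u_i(\cdot,0)=0\quad(i=1,2),\qquad -\Delta u_3=G_3(x,t,u)
\end{equation}
has no weak solution $u\in L^2(0,T;H^1_0(\Om))^3$, for any $T>0$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex potentials and the chain rule}\label{ssec:pot}

Let $\Gamma(x,s)$ be bounded, Carath\'eodory and nondecreasing in $s$, and extend it to $s=\pm\infty$ by its limits. Set
\[
\varrho(x,r)=\inf\{s:\max\cT(x,s)\ge r\}\in[-\infty,\infty],\qquad
\eta^\Gamma(x,r)=\int_0^r\Gamma(x,\varrho(x,r'))\ud r'.
\]
Then $\eta^\Gamma$ is measurable in $x$, and convex and $\|\Gamma\|_\infty$-Lipschitz in $r$. If $r\in\cT(x,s)$, then $\varrho(x,r')\le s$ for $r'<r$ and $\varrho(x,r')\ge s$ for $r'>r$. Hence
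\begin{equation}\label{subgrad}
r\in\cT(x,s)\quad\Longrightarrow\quad\Gamma(x,s)\in\partial\eta^\Gamma(x,r).
\end{equation}
Let $\tr_k(s)=\max(-k,\min(s,k))$. The point $\tr_k(\varrho(x,r))$ maximises $s\mapsto rs-\Phi(x,s)$ on $[-k,k]$. The potential associated with $\Gamma=\tr_k$ is therefore
\[
B^k(x,r)=\max_{|s|\le k}\,(rs-\Phi(x,s)),
\]
and $B^k\uparrow B$ as $k\to\infty$. Under \eqref{conv}, $\sup_r|B_n^k-B^k|\le\sup_{|s|\le k}|\Phi_n-\Phi|\to0$ in $L^1(\Om)$. By convexity,
\begin{equation}\label{lsc}
c_n\weakto c\mbox{ in }L^1(\Om)\quad\Longrightarrow\quad\liminf_{n\to\infty}\int_\Om B^k_n(c_n)\ge\int_\Om B^k(c).
\end{equation}

Every $v\in V\cap L^\infty(\Om)$ is a limit, in $V$ and a.e., of a uniformly bounded sequence in $C^\infty_c(\Om)$. Its pairing with an element of $V'\cap L^1(\Om)$ is thus the integral of the product.

\begin{lemma}\label{lem:chain}
Let $b\in\Cw$ with $\partial_tb\in\LVd$, and let $v\in\LV\cap L^\infty(Q)$.
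\begin{enumerate}[(i)]
\item Suppose that $\mathcal E\in L^1(0,T)$ satisfies
\begin{equation}\label{sandwich}
\mathcal E(t)-\mathcal E(t')\le\int_\Om(b(t)-b(t'))\,v(t)\quad\mbox{for a.e.\ }(t,t').
\end{equation}
Then $\mathcal E'=\langle\partial_tb,v\rangle$ in $\mathcal D'(0,T)$.
\item If $v\in\partial\eta^\Gamma(b)$ a.e., then $\mathcal E(t)=\int_\Om\eta^\Gamma(b(t))$ is absolutely continuous on $[0,T]$, with $\mathcal E'=\langle\partial_tb,v\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right-hand side of \eqref{sandwich} is $\langle\int_{t'}^t\partial_tb,v(t)\rangle$. For a.e.\ small $h$ we may take $t'=t-h$. Multiply by $\theta(t)/h$, where $0\le\theta\in C^\infty_c(0,T)$, and integrate. Letting $h\to0^+$ gives $-\int\theta'\mathcal E\le\int\theta\langle\partial_tb,v\rangle$. Letting $h\to0^-$ gives the reverse inequality.

(ii) By convexity, \eqref{sandwich} holds for a.e.\ $t$ and \emph{every} $t'$. By (i), $\mathcal E$ agrees a.e.\ with an absolutely continuous function $\widetilde{\mathcal E}$. Weak lower semi-continuity gives $\mathcal E\le\widetilde{\mathcal E}$ everywhere. Now fix $t'$ and average \eqref{sandwich} over $t\in J=[t'-h,t'+h]\cap[0,T]$. By H\"older's inequality the right-hand side is at most $\|\partial_tb\|_{L^{p'}(J;V')}\|v\|_{L^p(J;V)}$, which vanishes as $h\to0$. Thus $\widetilde{\mathcal E}(t')\le\mathcal E(t')$.
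\end{proof}

\subsection{Estimates}

Until the end of Section \ref{sec:stab}, $(z_n,b_n)$ is as in Theorem \ref{th:stab}. We write $D_n$ for $\partial_t$ or for the backward difference quotient. Accordingly, $\hat t=t$ (and $h_n=0$) or $\hat t=h_n\lceil t/h_n\rceil$. Let $\eta_n^\Gamma$ be the potential built from $\cT_n=\partial\Phi_n$, and suppose that $v_n=\Gamma(\cdot,z_n)\in\LV$. Then
\begin{equation}\label{chain}
D_n\int_\Om\eta_n^\Gamma(b_n)\le\langle D_nb_n,v_n\rangle\quad\mbox{a.e.\ in }(0,T).
\end{equation}
This follows from \eqref{subgrad}, by Lemma \ref{lem:chain}(ii) in the continuous case and by convexity in the discrete case.

Write $f_n=-\dive\mathbf f_n$, with $(\mathbf f_n)$ convergent in $L^{p'}(Q)^d$. Then $\Theta_n=\kappa^{p'}+|\mathbf f_n|^{p'}$ converges in $L^1(Q)$. Set
\[
E_n(t)=\int_\Om B_n(b_n(t)),\qquad E^k_n(t)=\int_\Om B_n^k(b_n(t)).
\]

\begin{lemma}\label{lem:est}
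The quantities $\sup_tE_n(t)$, $\|z_n\|_{\LV}$ and $\|D_nb_n\|_{\LVd}$ are bounded in terms of $E_n(0)$ and $\|\Theta_n\|_{L^1(Q)}$. The family $(b_n(t))_{n,t}$ is equi-integrable. Moreover,
\begin{gather}
E_n(t)\le E_n(t')+C\int_{t'}^{\hat t}\!\int_\Om\Theta_n\qquad(0\le t'\le t\le T),\label{almostdec}\\
\eps_k:=\limsup_{n\to\infty}\,\sup_{t\in[0,T]}\big(E_n(t)-E_n^k(t)\big)\to0\quad\mbox{as }k\to\infty.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
Let $0\le k<l$ and take $v=\tr_l(z_n)-\tr_k(z_n)$ as a test function. The corresponding potential is $B_n^l-B_n^k$. From \eqref{chain}, \eqref{hyp:a} and the Young and Poincar\'e inequalities,
\[
\big[E_n^l-E_n^k\big]_{t'}^{t}+\frac{\underline a}2\int_{\hat t'}^{\hat t}\!\int_{\{k<|z_n|<l\}}|\nabla z_n|^p\le C\int_{\hat t'}^{\hat t}\!\int_{\{|z_n|>k\}}\Theta_n.
\]
Take $k=0$, $t'=0$ and let $l\to\infty$ to bound $E_n$ and $z_n$. The equation then bounds $D_nb_n$. Equi-integrability follows from $B_n(r)\ge k|r|-\max\overline\Phi(\pm k)$, which holds for all $k$. The choice $k=0$, $l\to\infty$ with general $t'$ gives \eqref{almostdec}. Finally, $t'=0$ and $l\to\infty$ give, in view of \eqref{conv} and \eqref{lsc},
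\[
\eps_k\le\int_\Om(B-B^k)(\bini)+C\sup_n\iint_{\{|z_n|>k\}}\Theta_n.
\]
Both terms vanish as $k\to\infty$, because $|\{|z_n|>k\}|\le Ck^{-p}$.
\end{proof}

By the Dunford--Pettis theorem, the functions $b_n(t)$ lie in a weakly compact subset of $L^1(\Om)$. For $\varphi\in C^\infty_c(\Om)$,
\[
\Big|\int_\Om(b_n(t)-b_n(t'))\varphi\Big|\le C(|t-t'|+h_n)^{1/p}\|\varphi\|_V.
\]
The Arzel\`a--Ascoli argument provides a subsequence and $b\in\Cw$ such that
\begin{equation}\label{bweak}
b_n(t)\weakto b(t)\mbox{ in }L^1(\Om),\mbox{ uniformly for }t\in[0,T].
\end{equation}
We have $b(0)=\bini$. Since $D_nb_n\to\partial_tb$ in $\mathcal D'(Q)$, we also have $\partial_tb\in\LVd$. We work with this subsequence from now on.

\subsection{A nonlinear compensated compactness lemma}

Part (i) below is a variant of known results; see \cite{acm} and \cite[Appendix B]{det}. Part (ii) is the key to the paper. In it, neither factor of the pairing is known to converge strongly.

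\begin{lemma}\label{lem:key}
Let $\Gamma$ be as in Section \ref{ssec:pot}, and assume that $v_n=\Gamma(\cdot,z_n)\weakto v$ weakly in $\LV$.
\begin{enumerate}[(i)]
\item For all $\theta\in L^\infty(0,T)$, $\int_Q\theta\,b_nv_n\to\int_Q\theta\,bv$.
\item For all $0\le\theta\in C^\infty_c(0,T)$,
\[
\liminf_{n\to\infty}\int_0^T\theta\,\langle D_nb_n,v_n\rangle\ge\int_0^T\theta\,\langle\partial_tb,v\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend all functions by zero outside $\Om$, and let $\rho_\eps$ be an even mollifier in $x$. Since $\|v_n-\rho_\eps*v_n\|_{L^1(Q)}\le C\eps$, for every $R>0$ we have
\[
\int_Q|b_n|\,|v_n-\rho_\eps*v_n|\le CR\eps+2\|\Gamma\|_\infty\int_{\{|b_n|>R\}}|b_n|.
\]
The left-hand side therefore vanishes as $\eps\to0$, uniformly in $n$. The same is true for $(b,v)$. For fixed $\eps$, $\rho_\eps*b_n\to\rho_\eps*b$ pointwise and boundedly, by \eqref{bweak}. Hence $\int_Q\theta(\rho_\eps*b_n)v_n\to\int_Q\theta(\rho_\eps*b)v$, and (i) follows. The proof applies equally when $b_n$ is replaced by the time-independent function $\int_{J'}b_n(t')\ud t'$, for an interval $J'$.

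(ii) Pass to a subsequence that realises the inferior limit. The functions $\mathcal E_n(t)=\int_\Om\eta^\Gamma_n(b_n(t))$ are uniformly bounded, so we may assume that they converge weakly-$*$ to some $\mathcal E\in L^\infty(0,T)$. By \eqref{subgrad},
\[
\mathcal E_n(t)-\mathcal E_n(t')\le\int_\Om(b_n(t)-b_n(t'))\,v_n(t)\quad\mbox{for a.e.\ }(t,t').
\]
Integrate over a rectangle $J\times J'$ and pass to the limit using (i). As the rectangle is arbitrary, $(\mathcal E,b,v)$ satisfies \eqref{sandwich}. By \eqref{chain} and Lemma \ref{lem:chain}(i),
\[
\int_0^T\theta\,\langle D_nb_n,v_n\rangle\ge\int_0^T\theta\,D_n\mathcal E_n\longrightarrow-\int_0^T\theta'\mathcal E=\int_0^T\theta\,\langle\partial_tb,v\rangle.\qedhere
\]
\end{proof}

\section{Proof of the stability theorem}\label{sec:stab}

Step 1 confines the oscillations of $z_n$ to the plateaux. Step 2 proves (i) and (ii) of Theorem \ref{th:stab}. Steps 3 and 4 prove (iii) and (iv). Condition \eqref{O} is used only in Step 4.

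\subsection{Step 1: locating the oscillations}

Along a subsequence, $(z_n,\nabla z_n)$ generates a Young measure $\mu_{x,t}$ on $\RR\times\RR^d$ (Lemma \ref{lem:young}). We write
\[
\av{\Psi}(x,t)=\int\Psi(x,t,s,\xi)\ud\mu_{x,t}(s,\xi).
\]
Then $\av{|s|^p+|\xi|^p}\in L^1(Q)$, and $z_n\weakto\bar z:=\av{s}$ in $\LV$.

Set $E^k(t)=\int_\Om B^k(b(t))$. Since $b_n\in\cT_n(z_n)$, we have $B^k_n(b_n)=b_n\tr_k(z_n)-\Phi_n(\tr_k(z_n))$. Let $0\le\theta\in L^\infty(0,T)$. By \eqref{lsc}, Fatou's lemma and Lemma \ref{lem:key}(i),
\[
\int_0^T\theta E^k\le\lim_{n\to\infty}\int_0^T\theta E^k_n=\int_Q\theta\,\av{b\,\tr_k(s)-\Phi(\tr_k(s))}\le\int_0^T\theta E^k.
\]
The last inequality comes from the definition of $B^k$. Equality thus holds throughout. In particular $E_n^k\weakto E^k$ weakly-$*$ in $L^\infty(0,T)$. Moreover, for a.e.\ $(x,t)$ and $\mu_{x,t}$-a.e.\ $(s,\xi)$, the point $\tr_k(s)$ maximises $s'\mapsto bs'-\Phi(s')$ on $[-k,k]$ for every integer $k$. Then $s$ is a global maximiser, so
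\begin{equation}\label{support}
\mu_{x,t}\mbox{ is concentrated on }K(x,t)\times\RR^d,\qquad K(x,t)=\{s:b(x,t)\in\cT(x,s)\}.
\end{equation}
The plateau $K(x,t)$ is a closed interval with measurable endpoints, and it contains $\bar z(x,t)$.

\subsection{Step 2: uniform temporal convergence}

We use the following criterion. If functions $\varphi_n$ on $[0,T]$, with values in a metric space, satisfy $\varphi_n(t_n)\to\varphi(t)$ whenever $t_n\to t$, then $\varphi$ is continuous and $\varphi_n\to\varphi$ uniformly.

Since $b\in\cT(\bar z)$, Lemma \ref{lem:chain}(ii) with $v=\tr_k(\bar z)$ shows that $E^k$ is continuous. Taking weak-$*$ limits in \eqref{tail} gives $0\le E^l-E^k\le\eps_k$ for $l>k$. Hence $E^k$ converges uniformly to $E=\int_\Om B(b)$. It follows that $E$ is continuous and that $E_n\weakto E$ weakly-$*$.

Let $t_n\to t$, and set $c_n=b_n(t_n)$ and $c=b(t)$. By \eqref{bweak}, $c_n\weakto c$, so \eqref{lsc} gives $\liminf E_n(t_n)\ge E(t)$. If $t>0$, average \eqref{almostdec} at time $t_n$ over $t'\in(t-2\delta,t-\delta)$. Letting $n\to\infty$ and then $\delta\to0$ gives $\limsup E_n(t_n)\le E(t)$. If $t=0$, take $t'=0$ and use \eqref{conv}. This proves (i).

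Let $\lambda_x$ be the Young measure of any subsequence of $(c_n)$ that generates one. Its barycentre is $c(x)$, and
\[
\int_\Om\int B^k\ud\lambda_x\ud x=\lim E_n^k(t_n)\le E(t)\quad\mbox{for all }k.
\]
By monotone convergence and Jensen's inequality, $\int B\ud\lambda_x=B(c(x))<\infty$ a.e. Suppose that $\lambda_x$ is not a Dirac mass. Then $c(x)$ is interior to the domain of $B(x,\cdot)$, and we can pick $s\in\partial B(x,c(x))$. The nonnegative function $r\mapsto B(r)-B(c(x))-s(r-c(x))$ has zero $\lambda_x$-mean. So $s\in\partial B(r)$, that is $r\in\cT(x,s)$, for $\lambda_x$-a.e.\ $r$. We have shown that
\begin{equation}\label{dichotomy}
\mbox{$\lambda_x=\delta_{c(x)}$, or $\lambda_x$ is concentrated on a jump that has $c(x)$ in its interior.}
\end{equation}
In both cases $N=N(c(x))$ $\lambda_x$-a.e., and Lemma \ref{lem:young} yields $N_n(c_n)\to N(c)$ in $L^1(\Om)$.

If $\overline\Phi(s)\le C(1+s^2)$, then
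\[
c_n^2\le C(1+B_n(c_n))\le C\big(1+k|c_n|+(B_n-B_n^k)(c_n)\big).
\]
By \eqref{tail}, $(c_n^2)$ is equi-integrable, and the convergence holds in $L^2(\Om)$. This proves (ii).

\subsection{Step 3: an elliptic inequality for the Young measure}

Write
\[
f-\partial_tb=-\dive H,\qquad H\in L^{p'}(Q)^d.
\]
Let $F\in C^1(\RR)$ be nondecreasing, with $F(0)=0$ and $F,F'$ bounded. For $y\in\LV$, the sequence $F(z_n-y)$ is bounded in $\LV$. Its weak limit $v$ satisfies
\begin{equation}\label{v}
v=\av{F(s-y)},\qquad\nabla v=\av{F'(s-y)(\xi-\nabla y)}.
\end{equation}
We claim that, for all $y\in\LV$,
\begin{equation}\label{entropy}
\int_Q\av{F'(s-y)\,(a(s,\xi)-H)\cdot(\xi-\nabla y)+g(s)F(s-y)}\le0.
\end{equation}

First let $y\in V$ be independent of time. Take $0\le\theta\in C^\infty_c(0,T)$ and test the $n$-th equation with $\theta v_n$, where $v_n=F(z_n-y)$:
\[
\int_0^T\theta\,\langle D_nb_n,v_n\rangle+\int_Q\theta\,\big(a_n(z_n,\nabla z_n)\cdot\nabla v_n+g_n(z_n)v_n\big)=\int_0^T\theta\,\langle f_n,v_n\rangle.
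\]
Lemma \ref{lem:key}(ii), with $\Gamma(x,s)=F(s-y(x))$, applies to the first term. By \eqref{hyp:a} and Young's inequality,
\[
a_n(z_n,\nabla z_n)\cdot\nabla v_n=F'(z_n-y)\,a_n(z_n,\nabla z_n)\cdot(\nabla z_n-\nabla y)\ge-C(\kappa^{p'}+|\nabla y|^p),
\]
so Lemma \ref{lem:young} applies to the second. We obtain
\[
\int_Q\theta\,\av{F'(s-y)\,a(s,\xi)\cdot(\xi-\nabla y)+g(s)F(s-y)}\le\int_0^T\theta\,\langle f-\partial_tb,v\rangle=\int_Q\theta\,H\cdot\nabla v.
\]
Denote by $\mathcal J(t,y)$ the integral over $\Om$, at time $t$, of the integrand in \eqref{entropy}. By \eqref{v} and since $\theta$ is arbitrary, $\mathcal J(t,y)\le0$ for a.e.\ $t$. For a.e.\ $t$, the map $\mathcal J(t,\cdot)$ is continuous on $V$, by dominated convergence. As $V$ is separable, there is a single null set of times outside which $\mathcal J(t,y)\le0$ for all $y\in V$. We may therefore let $y$ depend on $t$, and \eqref{entropy} follows.

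\subsection{Step 4: construction of $z$}

In case (iii) let $I(x,t)=K(x,t)$. In case (iv) let $I(x,t)=\{z(x,t)\}$. In both cases $I\subset K$, the measure $\mu_{x,t}$ is concentrated on $I\times\RR^d$, $g$ is nondecreasing on $I$, and \eqref{O} holds for $s,s'\in I$. In case (iv), the last property is just the monotonicity of $a$.

Let $\pi=\pi_{x,t}$ be the projection of $\RR$ onto $I(x,t)$. By Lemma \ref{lem:elliptic}, there is $y\in\LV$ such that
\begin{equation}\label{penal}
-\dive\big(a(\pi y,\nabla y)-H\big)+g(\pi y)+\tr_1(y-\pi y)=0\quad\mbox{for a.e.\ }t.
\end{equation}
Test \eqref{penal} with the function $v$ of \eqref{v}, and subtract the result from \eqref{entropy}:
\begin{multline}\label{compare}
\int_Q\av{F'(s-y)\,\big(a(s,\xi)-a(\pi y,\nabla y)\big)\cdot(\xi-\nabla y)}\\
+\int_Q\av{\big(g(s)-g(\pi y)-\tr_1(y-\pi y)\big)F(s-y)}\le0.
\end{multline}

By \eqref{O:int}, for each $\eps>0$ there is an odd nondecreasing $F_\eps\in C^1(\RR)$ with $F_\eps=1$ on $[\eps,\infty)$ and $\omega(|r|)F_\eps'(r)\le\eps$ for all $r$. Take $F=F_\eps$. If $s\in I$, then $\pi y$ lies between $s$ and $y$. This has two consequences. First, $|s-\pi y|\le|s-y|$, so by \eqref{O:mod} the first integrand in \eqref{compare} is at least $-\eps(\kappa^{p'}+|\xi|^p+|\nabla y|^p)$. Second, each of $g(s)-g(\pi y)$ and $-\tr_1(y-\pi y)$ is zero or has the sign of $s-y$. Hence
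\[
\int_Q\av{\big(|g(s)-g(\pi y)|+|\tr_1(y-\pi y)|\big)F_\eps(|s-y|)}\le C\eps.
\]
The factor in parentheses vanishes when $s=y\in I$. Letting $\eps\to0$, we find
\begin{equation}\label{final}
y=\pi y\quad\mbox{and}\quad\av{|g(s)-g(y)|}=0\qquad\mbox{a.e.\ in }Q.
\end{equation}

Thus $y\in I\subset K$, which means that $b\in\cT(x,y)$. Equation \eqref{penal} now reads
\[
\partial_tb-\dive a(y,\nabla y)+g(y)=f,
\]
so $(y,b)$ solves \eqref{P}. In case (iv) we have $y=z$. In case (iii) we define $z=y$. If $g$ is strictly increasing on the plateaux, \eqref{final} forces $s=z$ $\mu_{x,t}$-a.e. Then $\int_Q\min(1,|z_n-z|)\to0$, and the proof is complete.\qed

\section{Proof of the existence theorem}\label{sec:exist}

Let $\psi=\arctan$. We first solve \eqref{P} for reactions of the form $M\psi(s)-w(x,t)$, in a way that preserves order. A monotone iteration then reaches the given $g$.

\subsection{Step 1: an order-preserving scheme}

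Let $h_n=2^{-n}T$, and let $\EE_n$ be the operator that averages in time over each interval $((j-1)h_n,jh_n]$. Define
\[
a_n=\EE_n(\rho_{1/n}*_sa),\qquad f_n=\EE_nf,\qquad\bini_n=\tr_n(\bini),
\]
where $\rho_{1/n}*_s$ is mollification in the variable $s$. Let $\Phi_n$ be the conjugate of the function $B_n$ that equals $B(r)+r^2/(2n)$ for $|r|\le n$ and $+\infty$ otherwise. Then $\cT_n=\partial_s\Phi_n$ is single-valued, continuous in $s$ and bounded by $n$, and $0\le\Phi_n\uparrow\Phi$.

These data satisfy \eqref{conv}. For $a_n$, this is Lebesgue's differentiation theorem for functions of $t$ with values in $C(\mathcal K)$, where $\mathcal K\subset\RR\times\RR^d$ is compact. For the initial energies, use dominated convergence and $B_n(\bini_n)\le B(\bini)+|\bini|$. Along a subsequence, $\EE_n(\kappa^{p'})$ is dominated by an integrable function. After enlarging $\kappa$, \eqref{hyp:a} thus holds uniformly in $n$.

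Let $M>0$ and let $w$ be measurable with $|w|\le C+\kappa$. Passing to a further subsequence and enlarging $\kappa$ in the same way, we see that $g_n(s)=M\psi(s)-\EE_nw$ satisfies \eqref{hyp:a} and \eqref{conv}. Applying Lemma \ref{lem:elliptic} at each time step, we obtain a discrete solution of
\begin{equation}\label{scheme}
D_nb_n-\dive a_n(z_n,\nabla z_n)=f_n+r_n,\qquad b_n=\cT_n(z_n),\qquad r_n=\EE_nw-M\psi(z_n).
\end{equation}

Let $(\tilde z_n,\tilde b_n)$ satisfy the first two relations in \eqref{scheme}, with a source $\tilde r_n$ and possibly another initial datum. Test the difference of the equations with $\delta^{-1}\tr_\delta((z_n-\tilde z_n)^+)$. Since $a_n$ is monotone in $\xi$ and Lipschitz continuous in $s$, the diffusion term is at least
\[
-Cn\int_{\{0<z_n-\tilde z_n<\delta\}}(\kappa+|\nabla\tilde z_n|^{p-1})\,|\nabla(z_n-\tilde z_n)|,
\]
which vanishes as $\delta\to0$. Also, $(b_n-\tilde b_n)\ch_{\{z_n>\tilde z_n\}}=(b_n-\tilde b_n)^+$. Therefore
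\[
D_n\int_\Om(b_n-\tilde b_n)^+\le\int_{\{z_n>\tilde z_n\}}(r_n-\tilde r_n).
\]
Integrate in time and add $M\iint(\psi(z_n)-\psi(\tilde z_n))^+$ to both sides:
\begin{equation}\label{kato}
M\iint\big(\psi(z_n)-\psi(\tilde z_n)\big)^+\le\int_\Om\big(b_n(0)-\tilde b_n(0)\big)^++\iint\big(\EE_nw-\tilde r_n-M\psi(\tilde z_n)\big)^+.
\end{equation}

\subsection{Step 2: convergence of the scheme}

We show that every subsequence of the solutions of \eqref{scheme} has a further subsequence along which $z_n$ converges in measure. By Theorem \ref{th:stab}(iv), the limit then solves \eqref{P} with the reaction $M\psi(s)-w$.

In case (a), this is Theorem \ref{th:stab}(iii), since $\psi$ is strictly increasing.

In case (b), $a_n$ and $f_n$ do not depend on time. If $\tau$ is a multiple of $h_n$, we can apply \eqref{kato} on $(0,T-\tau)$ to the solution and its translate, in both orders. With norms in $L^1(\Om\times(0,T-\tau))$ or $L^1(\Om)$,
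\[
M\|\psi(z_n(\cdot+\tau))-\psi(z_n)\|_{L^1}\le\|b_n(\tau)-\bini_n\|_{L^1}+\|w(\cdot+\tau)-w\|_{L^1}.
\]
For other values of $\tau$, the left-hand side is a convex combination of its values at the two neighbouring multiples of $h_n$. Pass to the subsequence given by Theorem \ref{th:stab}. By the assumption on $\bini$, the second alternative in \eqref{dichotomy} is excluded at $t=0$. Hence $b_n(\tau_n)\to\bini$ in $L^1(\Om)$ whenever $\tau_n\to0$. The time translates of $\psi(z_n)$ therefore vanish uniformly in $n$. So do the space translates, by Lemma \ref{lem:est}. By Kolmogorov's theorem, a subsequence of $(\psi(z_n))$ converges in $L^1(Q)$. As $(z_n)$ is bounded in $L^p(Q)$, the corresponding $z_n$ converge in measure.

\subsection{Step 3: monotone iteration}

Set $M_j=j^{1/p'}$ and
\[
g^j(s)=\inf_{s'\in\RR}\big(g(s')+M_j|\psi(s)-\psi(s')|\big).
\]
Then $|g^j|\le\kappa$, the function $M_j\psi-g^j$ is nondecreasing, and $g^j\uparrow g$ locally uniformly in $s$ for a.e.\ $(x,t)$.

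Define $(z^j,b^j)$ inductively as the limit given by Step 2, with $M=M_j$ and $w=w^j$, where
\[
w^1=\kappa+2,\qquad w^j=M_j\psi(z^{j-1})-g^j(z^{j-1})\quad(j\ge2).
\]
At each stage we extract from the subsequence used at the previous stage. The pair $(z^j,b^j)$ solves \eqref{P} with zero reaction and source $f+r^j$, where $r^j=w^j-M_j\psi(z^j)$. Passing to the limit in \eqref{kato} gives
\begin{equation}\label{katolim}
M_{j+1}\int_Q\big(\psi(z^{j+1})-\psi(z^j)\big)^+\le\int_Q\big(-g^{j+1}(z^j)-r^j\big)^+.
\end{equation}

We claim that $r^j\ge-g^j(z^j)$ and $z^{j+1}\le z^j$ for all $j$. The first inequality holds for $j=1$, because $r^1\ge\kappa$. If it holds for some $j$, then the right-hand side of \eqref{katolim} is zero, since $g^{j+1}\ge g^j$. Hence $z^{j+1}\le z^j$, and
\[
r^{j+1}=(M_{j+1}\psi-g^{j+1})(z^j)-M_{j+1}\psi(z^{j+1})\ge-g^{j+1}(z^{j+1}).
\]
This proves the claim.

Now write $r^j=e^j-g^j(z^{j-1})$, with $e^j=M_j(\psi(z^{j-1})-\psi(z^j))\ge0$. By the choice of $M_j$ and the boundedness of $\psi$,
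\[
\sum_{j\ge2}\frac1j\|e^j\|^{p'}_{L^{p'}(Q)}\le C\sum_{j\ge2}\int_Q\big(\psi(z^{j-1})-\psi(z^j)\big)<\infty.
\]
So $e^j\to0$ in $L^{p'}(Q)$ along a subsequence. Along it, the sources $f+r^j$ are bounded in $\LVd$, and Lemma \ref{lem:est} bounds $z^j$ in $\LV$. The limit $z$ of the nonincreasing sequence $(z^j)$ is therefore finite a.e. By dominated convergence, $r^j\to-g(z)$ in $L^{p'}(Q)$ along the subsequence. Theorem \ref{th:stab}(iv) provides $b$ such that $(z,b)$ solves \eqref{P} with zero reaction and source $f-g(z)$. This is the required solution.\qed

\section{Two counterexamples}\label{sec:counter}

\subsection{Proof of Theorem \ref{th:sharp}}

We build two stationary states on the same plateau, with different fluxes through the free boundary. Alternating between them produces an average flux that no state can carry.

\emph{The flux.} Let $S=\{1<|x|<2\}$ and $S_1=\{1<|x|<3/2\}$. Let $D$ be an open ball whose closure lies in $\{3/2<|x|<2\}$. Let $U$ be radial and harmonic in $\RR^d\setminus\{0\}$, positive for $|x|<2$ and zero for $|x|=2$. Define a Lipschitz continuous function $w$ by
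\[
w=\ell\,(|x|-1)\mbox{ in }S_1,\qquad w=U\mbox{ in }S\setminus S_1,\qquad w=0\mbox{ outside }S,
\]
where $\ell>0$ is chosen to make $w$ continuous. With $\chi(\tau)=(\tau(1-\tau))^+$ and $\mathbf e_1=(1,0,\dots,0)$, set
\[
c(x,s)=\begin{cases}(\nabla U-\nabla w)\min(1,s^+/w)&\mbox{in }S_1,\\ \chi(s/w)\,\mathbf e_1&\mbox{in }D,\\ 0&\mbox{elsewhere.}\end{cases}
\]
This function is bounded. On $S_1\cup D$, the concavity and monotonicity of $\omega$ give
\[
|c(x,s)-c(x,s')|^2\le C\min\Big(1,\frac{|s-s'|}{w}\Big)\le C\,\frac{\omega(|s-s'|)}{\omega(w)}.
\]
The function $1/\omega(w)$ is integrable on $S_1\cup D$, precisely because \eqref{O:int} fails. The left-hand side of \eqref{O:mod} is at least $-\frac14|c(x,s)-c(x,s')|^2$. Hence $a=\xi+c$ satisfies \eqref{hyp:a} and \eqref{O:mod} for a suitable $\kappa\in L^2(Q)$. By construction,
\[
a(x,0,0)=0,\qquad a(x,w,\nabla w)=\ch_S\nabla U.
\]

\emph{The solutions.} Let $f=-\frac12\dive(\ch_S\nabla U)$ and $\bini=\ch_S$. Choose smooth functions $\theta_n$ with values in $[0,1]$, supported in $\{1/2<|x|<5/2\}$ and equal to $1$ on $S$, such that $\theta_n\to\ch_S$ a.e. Then
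\[
m_n:=-\tfrac12\dive(\theta_n\nabla U)=-\tfrac12\nabla\theta_n\cdot\nabla U
\]
is bounded, vanishes on $S$, and converges to $f$ in $H^{-1}(\Om)$. Let $\sigma_n:(0,T)\to\{-1,1\}$ oscillate so fast that $\|m_n\|_\infty|\int_0^t\sigma_n|\le1/n$ for all $t$. Define
\[
z_n=\tfrac12(1+\sigma_n)w,\qquad b_n=\ch_S-m_n\int_0^t\sigma_n,\qquad f_n=f+\sigma_n(f-m_n).
\]
On $S$ we have $z_n\ge0$ and $b_n=1$. Outside $S$ we have $z_n=0$ and $|b_n|\le1$. So $b_n\in\cT(z_n)$, and
\[
\partial_tb_n-\dive a(x,z_n,\nabla z_n)=-\sigma_nm_n+(1+\sigma_n)f=f_n.
\]
Moreover $f_n\to f$ in $L^2(0,T;H^{-1}(\Om))$, and $b_n\to b=\ch_S$ in $L^\infty(Q)$.

\emph{The limit is not a solution.} Suppose that $(z,\ch_S)$ solves \eqref{P}. For a.e.\ $t$, $z(t)$ vanishes outside $S$ and satisfies $-\dive a(x,z,\nabla z)=f$. Fix such a $t$. In $O=\{3/2<|x|<3\}$ we have $f=-\frac12\Delta w$, so $q=z-w/2$ satisfies
\begin{equation}\label{q}
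\dive\big(\nabla q+\ch_D\,\chi(z/w)\,\mathbf e_1\big)=0\quad\mbox{in }O.
\end{equation}
Thus $q$ is harmonic in the connected set $O\setminus\overline D$. It vanishes for $|x|>2$, hence in all of $O\setminus\overline D$. Test \eqref{q} with a function equal to $x_1$ near $\overline D$. Since $\int_O\partial_1q=0$, we get $\int_D\chi(z/w)=0$, and so $\chi(z/w)=0$ a.e.\ in $D$. By \eqref{q}, $q$ is then harmonic in $O$, and therefore zero. But this gives $\chi(z/w)=\chi(1/2)>0$ in $D$, a contradiction.\qed

\subsection{Proof of Theorem \ref{th:system}}

We reduce \eqref{system} to the motion of a point in the plane. The point must move at constant speed, but the elliptic equation steers it so that it cannot leave the origin.

Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $-\Delta$ in $\Om$. Let $e>0$ be the first eigenfunction, normalised in $L^2(\Om)$; it is smooth and bounded. Fix $0<\eps<(\lambda_2-\lambda_1)/2$.

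\emph{A steering angle.} The function $j(\alpha)=\cos(\alpha-\sin\alpha)$ has mean value
\[
\frac1{2\pi}\int_0^{2\pi}\sin\alpha\,\sin(\sin\alpha)\ud\alpha>0.
\]
Let $\phi:\RR\to[0,2\pi]$ be smooth, $1$-periodic and uniformly close to $4\pi\operatorname{dist}(\cdot,\mathbb Z)$. The values of the latter function are uniformly distributed in $[0,2\pi]$. We can thus arrange that
\begin{equation}\label{mean}
\int_0^1j(\vartheta-\phi(\tau))\ud\tau\ge c_0>0\quad\mbox{for all }\vartheta\in\RR.
\end{equation}
For $X\in\RR^2\setminus\{0\}$ with polar angle $\vartheta$, and for $m\in\mathbb N$, set
\[
Y_m(t,X)=\pi+\phi(mt)+\sin(\vartheta-\phi(mt)).
\]
This is a smooth real-valued function, and $|Y_m|<11$. Along a solution of $X'=\eps(\cos Y_m,\sin Y_m)$ we have
\[
|X|'=\eps\cos(Y_m-\vartheta)=-\eps\,j(\vartheta-\phi(mt)).
\]
Suppose that the solution stays in $A_k=\{4^{-k}\le|X|\le2\cdot4^{-k}\}$ during some time interval. On a subinterval of length $1/m$, the angle $\vartheta$ varies by at most $\eps4^k/m$. If $m$ is large, \eqref{mean} shows that $|X|$ is smaller at the end of each such subinterval than at its start. The total increase of $|X|$ is then at most $\eps/m$. We can therefore fix $m=m_k$ such that no solution crosses $A_k$ from its inner to its outer boundary.

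Choose $\gamma_k\in C^\infty_c(\RR^2\setminus\{0\};[0,1])$ equal to $1$ on $A_k$ and supported in $\{\frac34\,4^{-k}<|X|<3\cdot4^{-k}\}$. These supports are disjoint. The function $Y=\sum_{k\ge1}\gamma_kY_{m_k}$ is smooth for $X\neq0$, and $|Y|<11$.

Let $\chi_i\in C^\infty_c(\RR^2\setminus\{0\})$, $i\ge1$, be nonnegative functions whose positivity sets cover $\RR^2\setminus\{0\}$. Each function $\chi_i(X)\arctan(W-Y(t,X))$ has bounded derivatives of all orders. For sufficiently small $c_i>0$,
\[
R(t,X,W)=\sum_{i\ge1}c_i\chi_i(X)\arctan(W-Y(t,X))
\]
is therefore smooth, bounded and $1$-Lipschitz on $\RR\times\RR^2\times\RR$. For $X\ne0$ it has the sign of $W-Y(t,X)$.

\emph{The nonlinearity.} Let $P:\RR\to\RR$ be smooth, bounded and $1$-Lipschitz, with $P(s)=s$ for $|s|\le11$. Define
\begin{gather*}
\mathcal G(t,X,W)=\lambda_1\big(P(X_1),P(X_2),P(W)\big)+\eps\big(\cos W,\sin W,-R(t,X,W)\big),\\
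G(x,t,u)=e(x)\,\mathcal G\big(t,u/e(x)\big).
\end{gather*}
Then $G$ is smooth and bounded. Its Lipschitz constant in $u$ is at most $L=\lambda_1+2\eps<\lambda_2$.

\emph{Non-existence.} Let $u$ be a weak solution on $(0,T)$. Decompose it as $u=(X,W)e+u^\perp$, where $(X,W)(t)=\int_\Om u(t)e$. We use a spectral gap argument, in the spirit of \cite{chs}. Each component of $G(\cdot,t,(X,W)e)$ is a multiple of $e$, so testing \eqref{system} with $u^\perp$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|(u_1^\perp,u_2^\perp)\|^2_{L^2}+\lambda_2\|u^\perp\|^2_{L^2}\le\int_\Om\big(G(u)-G((X,W)e)\big)\cdot u^\perp\le L\|u^\perp\|^2_{L^2}.
\]
Hence $u^\perp=0$. The function $X$ is absolutely continuous and $X(0)=0$. After reducing $T$, we may assume that $|X|\le1$. Projecting \eqref{system} onto $e$ gives, for a.e.\ $t$,
\[
X'=\eps(\cos W,\sin W),\qquad\lambda_1(W-P(W))+\eps R(t,X,W)=0.
\]
The function $W\mapsto W-P(W)$ is nondecreasing and vanishes at $W=Y(t,X)$. The second equation therefore forces $W=Y(t,X)$ whenever $X\ne0$. By the choice of $m_k$, the curve $X$ crosses no annulus $A_k$ outwards. Since it starts at the origin, $X\equiv0$. This contradicts $|X'|=\eps$.\qed

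\appendix
\section{Two standard tools}\label{app}

\begin{lemma}[Young measures]\label{lem:young}
Let $\mathcal O\subset\RR^N$ be bounded and measurable, and let $(w_n)$ be bounded in $L^1(\mathcal O)^m$. There are a subsequence and a measurable family $(\mu_y)_{y\in\mathcal O}$ of probability measures on $\RR^m$ with the following property. Let $\Psi_n,\Psi$ be Carath\'eodory functions such that $\Psi_n(y,\cdot)\to\Psi(y,\cdot)$ locally uniformly for a.e.\ $y$. If the $\Psi_n$ are bounded below by a fixed integrable function of $y$, then
\[
\liminf_{n\to\infty}\int_{\mathcal O}\Psi_n(y,w_n)\ud y\ge\int_{\mathcal O}\int\Psi(y,\cdot)\ud\mu_y\ud y.
\]
If the sequence $\Psi_n(\cdot,w_n)$ is equi-integrable, it converges weakly in $L^1(\mathcal O)$ to $y\mapsto\int\Psi(y,\cdot)\ud\mu_y$.
\end{lemma}

\begin{proof}
For $\Psi_n=\Psi$ this is the fundamental theorem on Young measures \cite{balder}. In general $\Psi_n(\cdot,w_n)-\Psi(\cdot,w_n)\to0$ in measure. Apply the theorem to $\tr_k(\Psi)$ and let $k\to\infty$.
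\end{proof}

\begin{lemma}[Elliptic problems with a parameter]\label{lem:elliptic}
Let $\tilde a$ and $\tilde g$ be Carath\'eodory functions that satisfy \eqref{hyp:a} for some $\kappa\in L^{p'}(Q)$, and let $\tilde f\in\LVd$. There is $y\in\LV$ such that
\[
-\dive\tilde a(x,t,y,\nabla y)+\tilde g(x,t,y)=\tilde f(t)\quad\mbox{in $V'$, for a.e.\ }t.
\]
\end{lemma}

\begin{proof}
For a.e.\ $t$, the left-hand side defines a bounded, coercive and pseudomonotone operator from $V$ to $V'$. Such an operator is surjective \cite[Chapter 2]{lions}. The set of pairs $(t,y)$ that solve the equation is defined by countably many scalar equations, each measurable in $t$ and continuous in $y\in V$. It is thus product measurable, with nonempty sections. The von Neumann--Aumann theorem \cite[Theorem III.22]{cv} gives a Lebesgue measurable selection $t\mapsto y(t)$. Testing the equation with $y(t)$ gives
\[
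\|y(t)\|_V^p\le C\big(\|\kappa(t)\|^{p'}_{L^{p'}(\Om)}+\|\tilde f(t)\|^{p'}_{V'}\big),
\]
so $y\in\LV$.
\end{proof}

\end{document}
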